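# Dominant roots and small value estimates for the multiplicative group

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Throughout, $\xi=(\xi_1,\dots,\xi_m)$ consists of multiplicatively independent non-zero complex numbers generating a field of transcendence degree one over $\mathbb Q$. Put $\xi^{\mathbf i}=\xi_1^{i_1}\cdots\xi_m^{i_m}$, $I_n=\mathbb Z^m\cap[0,n^\sigma]^m$ and $P^{[j]}=P^{(j)}/j!$. We seek conditions under which the following statement is false.

**(H)** For every sufficiently large integer $n$, there is a non-zero $P_n\in\mathbb Z[T]$ of degree at most $n$ and height at most $\exp(n^\beta)$ such that
$$|P_n^{[j]}(\xi^{\mathbf i})|<\exp(-n^\nu)\qquad(\mathbf i\in I_n,\ 0\le j<n^\tau).$$

### Known results

The case $\sigma=0$ is settled by Gel'fond's criterion and its extension by Laurent and Roy [LR]. For $\sigma>0$, Roy [R1, Theorem 1.1] proved that (H) is false if $\tau\ge0$, $\frac{5m+1}{m+5}\sigma+\tau<1$, $\beta\ge1+\sigma$ and
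$$\nu>1+\beta-\kappa_m\sigma-\tau,\qquad \kappa_1=\frac5{11},\qquad \kappa_m=\frac{3m-1}{m+5}\quad(m\ge2).$$

Conversely, if $m\sigma+\tau<1$ and $\beta\ge1+\sigma$, the box principle shows that (H) is true for $\nu<1+\beta-m\sigma-\tau$ [R1, §1]. Roy suggested that $\kappa_m$ could be replaced by $m$, and left this open for every $m$.

The later estimates [R2, NR] concern $\mathbb G_a\times\mathbb G_m$, with derivatives at one point or translations by rational points. I know of no improvement of Roy's theorem, although I have not been able to search the literature.

### The new result

**Theorem 1.** *Let $\sigma>0$, $0\le\tau<1$ and $\beta\ge1+\sigma$. Then (H) is false in each of the following cases.*

**(a)** *$m\sigma+\tau\le1$, the numbers $\xi_2,\dots,\xi_m$ are algebraic (no condition if $m=1$), and*
$$\nu>1+\beta-m\sigma-\tau.$$

**(b)** *$m\sigma+\tau\le1$ and*
$$\nu>1+\beta-\frac{m+\eta}{1+\eta}\,\sigma-\tau,\qquad 
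\eta=\min\left\{\frac{(m+1)\sigma}{1+\sigma-\tau},\ \frac{1-m\sigma-\tau}{1+\sigma-\tau},\ \frac{1+\sigma-\tau}{\beta-\tau}\right\}.$$

**(c)** *$m\sigma+\tau>1$ and $\nu>1+(1-\tau)/m$.*

Part (a) reaches the optimal exponent. It answers Roy's question completely for $m=1$, and for every $m$ when only one generator is transcendental.

In (b), the first two entries of the minimum add up to $1$. Hence $\eta\le1/2$, and the coefficient of $\sigma$ is always at least $(2m+1)/3$:

| Coefficient of $\sigma$ | $m=1$ | $m=2$ | $m=3$ | general $m$ |
|---|---|---|---|---|
| Roy | $5/11$ | $5/7$ | $1$ | $<3$ |
| Theorem 1(b) | $1$ | $\ge5/3$ | $\ge7/3$ | $\ge(2m+1)/3$ |
| Box principle limit | $1$ | $2$ | $3$ | $m$ |

The coefficient tends to $m$ as $\sigma\to0$, as $m\sigma+\tau\to1$, or as $\beta\to\infty$, with $\tau$ fixed. In case (c), Roy's bound exceeds $\beta$, which exceeds ours. So Theorem 1 strictly improves Roy's theorem for all its admissible parameters with $\sigma>0$. For general $\xi$ with $m\ge2$ and $m\sigma+\tau<1$, I do not reach the coefficient $m$ itself.

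### Method and credit

At most points $\xi^{\mathbf i}$, a single *dominant root* accounts for a fixed fraction of the smallness of $P_n$. We follow these roots along a random walk $\mathbf i\mapsto p\mathbf i$ while $n$ increases. This produces an algebraic approximation to $\xi$ that is too good to be compatible with (H).

The use of the maps $T\mapsto T^p$ and of their effect on heights comes from [R1]. Lemma 8, which replaces [R1, §6], adapts the classical edge-isoperimetric inequality for the cube. Section 8.1 uses Gel'fond's chain argument, and §8.2 is in the spirit of Blum–Luby–Rubinfeld linearity testing.

## 2. Preliminaries

We renumber so that $\xi_1$ is transcendental. Implied constants depend only on $\xi,\beta,\sigma,\tau,\nu$ and on auxiliary constants fixed beforehand. We write $\|\cdot\|$ for the maximum norm, $\mathbf e_k$ for the standard basis vectors, $M$ for Mahler measure and $h$ for the absolute logarithmic Weil height. For a finite multiset $Z$ of algebraic numbers, put $h(Z)=\sum_{z\in Z}h(z)$.

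Let $\operatorname{Log}$ be the principal logarithm. For $z\in\mathbb C^\times$ put
$$w(z)=\log^+\frac1{|\operatorname{Log}z|},\qquad w(1)=\infty.$$
For $z\neq1$, this differs from $\log^+|z-1|^{-1}$ by at most $\log2$. Since the principal logarithm has minimal modulus,
$$w(z_1^{\pm1}\cdots z_l^{\pm1})\ge\min_i w(z_i)-\log l.\tag{1}$$
The inequality $h(1/(z-1))\le h(z)+\log2$ gives the following form of Liouville's inequality. For every finite Galois-stable multiset $Z\subset\overline{\mathbb Q}^\times$,
$$\sum_{z\in Z,\ z\ne1}w(z)\le h(Z)+2|Z|.\tag{2}$$

For $\gamma\in(\overline{\mathbb Q}^\times)^m$ define
$$S(\gamma)=\max\{2,[\mathbb Q(\gamma):\mathbb Q],h(\gamma_1),\dots,h(\gamma_m)\},\qquad W(\gamma)=\min_k w(\gamma_k/\xi_k).$$
Note that $W(\gamma)$ is finite.

We quote three known results. In the first two, $c_0\ge1$ depends only on $m$.

**(Q1)** If $\mathbf j\in\mathbb Z^m$ and $\gamma^{\mathbf j}\ne1$, then $w(\gamma^{\mathbf j})\le S(\gamma)^{c_0}\log(2\|\mathbf j\|)$. This is a weak form of the Baker–Wüstholz theorem [BW].

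**(Q2)** If $\gamma_1,\dots,\gamma_m$ are multiplicatively dependent, then $\gamma^{\mathbf j}=1$ for some $\mathbf j\in\mathbb Z^m$ with $0<\|\mathbf j\|\le S(\gamma)^{c_0}$. See [LP] or [W, Lemma 7.19].

**(Q3)** If $R_1,R_2\in\mathbb Z[T]$ are coprime, of degrees $D_1,D_2\ge1$, then
$$\min_i\bigl(-\log|R_i(\xi_1)|\bigr)\le O\bigl(D_1D_2+D_1\log M(R_2)+D_2\log M(R_1)\bigr).$$
This is Gel'fond's resultant inequality.

By the implicit function theorem, there are functions $f_1,\dots,f_m$, holomorphic and non-vanishing near $\xi_1$ and algebraic over $\mathbb Q(u)$, with $f_1(u)=u$ and $f_k(\xi_1)=\xi_k$. Write $f=(f_1,\dots,f_m)$.

If $\psi$ is a fixed function, holomorphic near $\xi_1$ and algebraic over $\mathbb Q(u)$, then for algebraic $u_0$ close to $\xi_1$,
$$[\mathbb Q(u_0,\psi(u_0)):\mathbb Q(u_0)]\ll1,\qquad h(\psi(u_0))\ll h(u_0)+1.\tag{3}$$
Indeed, $\psi$ satisfies a fixed equation over $\mathbb Z[u]$ whose leading coefficient does not vanish near $\xi_1$.

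**Lemma 2.**

(i) *Let $F\in\mathbb Z[T_1,\dots,T_m]$ have degree at most $D$ and length at most $e^H$, where $1\le D\le H$, and suppose $F(\xi)\ne0$. Then there is a non-zero $R\in\mathbb Z[T]$ with*
$$\deg R\ll D,\qquad\log M(R)\ll H,\qquad\log|R(\xi_1)|\le\log|F(\xi)|+O(H).$$

(ii) *Let $S\ge2$. Suppose $0\ne R\in\mathbb Z[T]$ has $\deg R\le S$, $\log M(R)\le S$ and $|R(\xi_1)|\le e^{-U}$, with $U/S$ large. Then $R$ has a root $u_0$ with $|u_0-\xi_1|\le e^{-U/S}$, and $\gamma=f(u_0)$ satisfies $S(\gamma)\ll S$ and $W(\gamma)\ge U/S-O(1)$.*

*Proof.* (i) We may take $D$ integral. Fix a basis of $\mathbb Q(\xi)$ over $\mathbb Q(\xi_1)$, and a non-zero $q\in\mathbb Z[\xi_1]$ such that multiplication by each $q\xi_k$ has its matrix over $\mathbb Z[\xi_1]$. The matrix of $q^DF(\xi)$ then has entries of degree $O(D)$ and length $e^{O(H)}$. Let $R(\xi_1)$ be its determinant. This is the product of $q^DF(\xi)$ and its images under the other complex embeddings over $\mathbb Q(\xi_1)$, each of modulus at most $e^{O(H)}$.

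(ii) Take the root closest to $\xi_1$ and apply (3). ∎

## 3. Long ranges of well-separated points

**Lemma 3.** *For every $\varepsilon\in(0,1]$ there are arbitrarily large $L$ such that $w(\xi^{\mathbf j})\le L^\varepsilon$ for all $\mathbf j\in\mathbb Z^m$ with $0<\|\mathbf j\|\le L$.*

*Proof.* Suppose the inequality fails, for some $\mathbf j$, for every large $L$. Put $C=c_0+4$. Take $L_1$ large and set $L_{r+1}=L_r^{C/\varepsilon}$. For $1\le r\le m+2$, choose $\mathbf j_r$ with $0<\|\mathbf j_r\|\le L_r$ and $w(\xi^{\mathbf j_r})>L_r^\varepsilon$.

Each $\operatorname{Log}\xi^{\mathbf j_r}$ is a non-zero integer combination of the $m+1$ numbers $\operatorname{Log}\xi_k$ and $2\pi\sqrt{-1}$, with coefficients $O(L_r)$. Cramer's rule gives a non-trivial relation
$$\sum_r b_r\operatorname{Log}\xi^{\mathbf j_r}=0,\qquad b_r\in\mathbb Z,\quad |b_r|\le L_1^{O(1)}.$$
Let $r$ be least with $b_r\ne0$, and put $S=L_r$. Then $r\le m+1$ and $w(\xi^{\mathbf j_r})\ge S^C-O(\log S)$.

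Apply Lemma 2 to the binomial obtained by clearing denominators in $T^{\mathbf j_r}-1$. We obtain an algebraic $u_0$ and $\gamma=f(u_0)$ with
$$S(\gamma)\ll S,\qquad U:=-\log|u_0-\xi_1|\gg S^{C-1}.$$
Put $L=U^{2/\varepsilon}$. We show that $w(\xi^{\mathbf j})\ll U$ whenever $0<\|\mathbf j\|\le L$. As $L^\varepsilon=U^2$, this is a contradiction.

*Case $\gamma^{\mathbf j}\ne1$.* By (Q1), $w(\gamma^{\mathbf j})\ll S^{c_0}\log U=o(U)$. Also $w(\gamma^{\mathbf j}/\xi^{\mathbf j})\ge U-O(\log U)$. So (1) gives $w(\xi^{\mathbf j})=o(U)$.

*Case $\gamma^{\mathbf j}=1$.* Put $\psi=\sum_kj_kf_k'/f_k$. The integral $\int_{u_0}^{\xi_1}\psi$ is a logarithm of $\xi^{\mathbf j}$ of modulus $O(Le^{-U})$, so it equals $\operatorname{Log}\xi^{\mathbf j}$. In particular $\psi\not\equiv0$.

The complex span of the $f_k'/f_k$ has finite dimension. Hence, for some fixed $q$, its elements are determined by their derivatives of order at most $q$ at $\xi_1$. By continuity the same holds at all nearby points. So $\psi$ vanishes at $u_0$ to some order $l$ with $0\le l\le q$.

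By (3), $\psi^{(l)}(u_0)$ has degree $O(S)$ and height $O(S+\log U)$. Being non-zero, it has modulus at least $e^{-o(U)}$. Taylor's formula gives
$$\operatorname{Log}\xi^{\mathbf j}=\frac{\psi^{(l)}(u_0)}{(l+1)!}(\xi_1-u_0)^{l+1}+O\bigl(Le^{-(l+2)U}\bigr),$$
and therefore $w(\xi^{\mathbf j})\le(q+2)U$. ∎

Call an integer $n$ **regular** if $w(\xi^{\mathbf j})\le n^\sigma$ whenever $0<\|\mathbf j\|\le n^4$. Lemma 3, with $\varepsilon$ small, shows:

**(Reg)** For every $C>1$ there are arbitrarily large integers $X$ such that all integers in $[X,X^C]$ are regular.

**Proof of Theorem 1(c).** Statement (H) persists when $\sigma$ decreases, so we may assume $(1-\tau)/m<\sigma<\min\{2,\nu-1\}$. Let $n$ be large and regular. The points $\xi^{\mathbf i}$ with $\mathbf i\in I_n$ have moduli at most $e^{O(n^\sigma)}$ and mutual distances at least $e^{-O(n^\sigma)}$.

Since $m\sigma+\tau>1$, we can choose $n+1$ interpolation nodes among them, each repeated at most $\lceil n^\tau\rceil$ times, with equal nodes consecutive. By the usual recursion, the divided differences of $P_n$ at these nodes have modulus at most $\exp(-n^\nu+O(n^{1+\sigma}))$. By Newton's formula, the coefficients of $P_n$ satisfy a bound of the same form. They are integers, so $P_n=0$, a contradiction. ∎

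## 4. Very good approximations contradict (H)

From now on we assume (H) and $m\sigma+\tau\le1$. Put
$$g=1+\beta-\tau-\nu,\qquad A=1+\sigma-\tau,\qquad B=\beta-\tau.$$
In both (a) and (b) we have $g<m\sigma$, which we also assume. Then
$$\sigma\le1,\qquad\sigma<A\le B,\qquad\nu-\beta\ge m\sigma-g>0,\qquad\nu-1>\sigma.$$

We may take $P_n$ primitive. Let $\mu_n(\alpha)$ be the multiplicity of $\alpha$ as a root of $P_n$, and let $Z_n$ be the multiset of non-zero roots. Then
$$|Z_n|\le n,\qquad h(Z_n)=\log M(P_n)\le2n^\beta.$$
For $x=\xi^{\mathbf i}$ with $\mathbf i\in I_n$ we have $\log|x|=O(n^\sigma)$. As $\beta\ge1+\sigma$, every $F\in\mathbb C[T]$ with $\deg F\le n$ and $M(F)\le M(P_n)$ satisfies
$$|F^{[j]}(x)|\le e^{O(n^\beta)}\qquad(j\ge0).\tag{4}$$

**Proposition 4.** *There is a constant $K>1$ with the following property. If $X$ is large and all integers in $[X,X^K]$ are regular, then no $\gamma\in(\overline{\mathbb Q}^\times)^m$ satisfies*
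$$S(\gamma)\le X^{2m+2\beta}\quad\text{and}\quad W(\gamma)\ge X^K.\tag{5}$$

*Proof.* Suppose (5) holds. Write $c=2m+2\beta$, $S=S(\gamma)$ and $W=W(\gamma)$.

First suppose the $\gamma_k$ are multiplicatively dependent. Put $n=\lceil X^{cc_0}\rceil$. By (Q2), $\gamma^{\mathbf j}=1$ for some $0<\|\mathbf j\|\le n$, and (1) gives $w(\xi^{\mathbf j})\ge W-\log(mn)$. If $K>cc_0$, then $n$ is regular, so $W\le n+\log(mn)<X^K$, a contradiction.

Now suppose they are independent. Fix $0<\varepsilon<m\sigma-g$ and put $n=\lceil W^{1/(B+\varepsilon)}\rceil$. Let $y_k=\operatorname{Log}(\gamma_k/\xi_k)$, and choose $k$ with $|y_k|=e^{-W}$.

Of two points of $I_n$ differing by $\mathbf e_k$, at least one satisfies $|\mathbf i\cdot\mathbf y|\ge e^{-W}/2$. So at least $n^{m\sigma}/3$ points do. The numbers $\gamma^{\mathbf i}$ are distinct, so for one of these points $\alpha=\gamma^{\mathbf i}$ has multiplicity
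$$0\le\mu:=\mu_n(\alpha)\le3n^{1-m\sigma}.$$
Put $x=\xi^{\mathbf i}$ and $r=|x-\alpha|$. Then $\log r=-W+O(n^\sigma)$, so $e^{-2W}\le r\le e^{-W/2}$.

Let $F=P_n/(T-\alpha)^\mu$. For $j<n^\tau$, Leibniz's formula gives
$$|F^{[j]}(x)|\,r^j\le\sum_{l=0}^j|P_n^{[j-l]}(x)|\left|\binom{-\mu}{l}\right|r^{j-l-\mu}\le e^{-n^\nu+O(n)}r^{-\mu}.$$
For $j\ge n^\tau$ we use (4). Taylor expansion at $x$ yields
$$|F(\alpha)|\le e^{O(n^\beta)}\left(e^{-n^\nu+2\mu W}+e^{-n^\tau W/2}\right).$$
Here $\mu W\ll n^{\nu+g-m\sigma+\varepsilon}=o(n^\nu)$, while $\nu>\beta+\varepsilon$ and $n^\tau W\gg n^{\beta+\varepsilon}$. Hence $-\log|F(\alpha)|\gg n^{\beta+\varepsilon}$.

On the other hand, $F(\alpha)=P_n^{[\mu]}(\alpha)$ is a non-zero algebraic number of degree at most $S$ and height $O(n^\beta+n^{1+\sigma}S)$. So $-\log|F(\alpha)|\ll S^2n^\beta$. It follows that $n^\varepsilon\ll S^2$, and thus $W\ll X^{2c(B+\varepsilon)/\varepsilon}$. This is a contradiction if $K>2c(B+\varepsilon)/\varepsilon$. ∎

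We fix this $K$. It remains to construct a point $\gamma$ satisfying (5).

## 5. Dominant roots

Let $n$ be large and regular, and let $\mathbf i\in I_n$. A non-zero root $\alpha$ of $P_n$ is **near** $\mathbf i$ if $w(\alpha/\xi^{\mathbf i})\ge n^{\nu-1}/20$. It is **dominant** at $\mathbf i$ if
$$\mu_n(\alpha)\ge\frac{n^\tau}{20}\quad\text{and}\quad\mu_n(\alpha)\,w(\alpha/\xi^{\mathbf i})\ge\frac{n^\nu}{20}.\tag{6}$$
A root dominant at $\mathbf i$ is near $\mathbf i$. Since $\nu-1>\sigma$, regularity and (1) give two facts.

- A root is near at most one point of $I_n$.
- A root near a point $\mathbf i\ne0$ is not a root of unity. Otherwise its order $q$ would be at most $2n^2$, and $w(\xi^{q\mathbf i})$ would exceed $n^\sigma$.

**Lemma 5.** *There is a dominant root at all but $O(n^g)$ points of $I_n$.*

*Proof.* Put $V=n^\nu$, $t=n^\tau$ and $x=\xi^{\mathbf i}$. By (H) and (4), $|P_n|\le e^{-V+O(n^\beta)}$ on the circle with centre $x$ and radius $e^{-V/t}$. The leading coefficient of $P_n$ has modulus at least $1$, so Jensen's formula gives
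$$\sum_\alpha\min\{-\log|x-\alpha|,\,V/t\}\ge V-O(n^\beta),$$
summed over all roots with multiplicity.

A zero root contributes $O(n^\sigma)$. For the others, $-\log|x-\alpha|\le w(\alpha/x)+O(n^\sigma)$. List the roots near $\mathbf i$, with multiplicity, as $\alpha_1,\alpha_2,\dots$ in order of decreasing $w(\alpha_j/x)$, and put $u_j=\min\{w(\alpha_j/x),V/t\}$. Then
$$\sum_ju_j\ge V-V/20-O(n^\beta)\ge4V/5.$$
With $q=\lceil t/5\rceil$, it follows that $U:=\sum_{j\ge q}u_j\ge3V/5$.

Choose $l$ uniformly from $\{1,\dots,q\}$. Independently, choose $j\ge q$ with probability $u_j/U$. For each root $\alpha$,
$$p_\alpha:=\Pr(\alpha_l=\alpha)\le\frac{5\mu_n(\alpha)}t,\qquad p'_\alpha:=\Pr(\alpha_j=\alpha)\le\frac{5\mu_n(\alpha)w(\alpha/x)}V.$$
Suppose no root is dominant at $\mathbf i$. Then $\min\{p_\alpha,p'_\alpha\}<1/4$ for every $\alpha$, so
$$\Pr(\alpha_l=\alpha_j)=\sum_\alpha p_\alpha p'_\alpha\le\frac14\sum_\alpha(p_\alpha+p'_\alpha)=\frac12.$$
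By (1), $w(\alpha_l/\alpha_j)\ge u_j/2$ for $l\le j$. Therefore
$$\sum_{l\le q\le j,\ \alpha_l\ne\alpha_j}w(\alpha_l/\alpha_j)\ge qU/4\gg tV.$$

Different points $\mathbf i$ involve disjoint sets of roots. By (2), applied to the quotients indexed by $Z_n\times Z_n$, these sums total $O(n^{1+\beta})$. So there are $O(n^{1+\beta}/(tV))=O(n^g)$ such points. ∎

Where a dominant root exists, choose one, call it $\alpha_n(\mathbf i)$, and put
$$z_n(\mathbf i)=\operatorname{Log}\frac{\alpha_n(\mathbf i)}{\xi^{\mathbf i}},\qquad w_n(\mathbf i)=-\log|z_n(\mathbf i)|\ge\frac{n^{\nu-1}}{20}.\tag{7}$$
The map $\alpha_n$ is injective. Below, an equation involving $z_n$ includes the assertion that its terms are defined.

**Lemma 6.** *Let $n\le n'\le n^2$ be large regular integers, and let $a$ be an integer with $1\le a\le(n'/n)^\sigma$. Let $\mathbf b\in I_{n'}$ have $b_k=0$ whenever $\xi_k$ is transcendental, and suppose $aI_n+\mathbf b\subset I_{n'}$. Then*
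$$z_{n'}(a\mathbf i+\mathbf b)=a\,z_n(\mathbf i)$$
*for all but $O\bigl((n'/n)^\beta n^g\bigr)$ points $\mathbf i\in I_n$.*

*Proof.* By Lemma 5 and $g\le\beta$, we may discard the points where either side is undefined. Consider a remaining point where the equation fails. Write $\alpha,z,v$ for the values of $\alpha_n,z_n,w_n$ at $\mathbf i$, and $\alpha',z',v'$ for those of $\alpha_{n'},z_{n'},w_{n'}$ at $a\mathbf i+\mathbf b$. Then
$$0<|az-z'|\le e^{-\min\{v,v'\}/2}.$$
Thus $\alpha^a\xi^{\mathbf b}/\alpha'=e^{az-z'}\ne1$. By (6), whichever of $v,v'$ is smaller,
$$\mu_n(\alpha)\,\mu_{n'}(\alpha')\,w(\alpha^a\xi^{\mathbf b}/\alpha')\ge n^{\nu+\tau}/800.$$

Apply (2) to the multiset of all $\alpha^a\vartheta/\alpha'$, where $\alpha\in Z_n$, $\alpha'\in Z_{n'}$, and $\vartheta$ runs over the $O(1)$ conjugates of $\xi^{\mathbf b}$. Since $\beta\ge1+\sigma$, the right side of (2) is
$$\ll an'n^\beta+n(n')^\beta+n(n')^{1+\sigma}\ll n(n')^\beta.$$
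Different points give different $\alpha$. Dividing by $n^{\nu+\tau}$ proves the lemma. ∎

## 6. A random walk, and the proof of (a)

Let $0\le s\le m-1$ be such that the last $s$ coordinates of $\xi$ are algebraic. The choice $s=0$ is always allowed. Fix $\lambda>1$ such that
$$\delta:=(s+1)\sigma+\frac{(m-s-1)\sigma}{\lambda}-g>0.\tag{8}$$
Fix an integer $J$ so large that $\omega=(\lambda-1)/J$ satisfies $\omega<1/2$ and $\beta\omega<\delta$.

Let $n$ be large, with all integers in $[n,2n^\lambda]$ regular. For $0\le j\le J$ put $\lambda_j=1+j\omega$ and $n_j=\lceil n^{\lambda_j}\rceil$. Let $Q=n^{\omega\sigma}/4$, and let $\mathcal P$ be the set of primes in $[Q/2,Q]$. Then
$$|\mathcal P|=n^{\omega\sigma+o(1)},\qquad Qn_j^\sigma\le n_{j+1}^\sigma/2.$$

Choose the following independently and uniformly:

- $\mathbf i_0\in I_n$ with non-zero first coordinate;
- $p_1,\dots,p_J\in\mathcal P$;
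- integer points $\mathbf b_j\in\{0\}^{m-s}\times[0,n_j^\sigma/2]^s$ for $1\le j\le J$.

Put $\mathbf i_j=p_j\mathbf i_{j-1}+\mathbf b_j$, so that $\mathbf i_j\in I_{n_j}$. Call the walk **successful** if
$$z_{n_j}(\mathbf i_j)=p_1\cdots p_j\,z_n(\mathbf i_0)\qquad(0\le j\le J).\tag{9}$$

**Lemma 7.** *The walk is successful with probability $1-o(1)$.*

*Proof.* The first $m-s$ coordinates of $\mathbf i_j$ are those of $p_1\cdots p_j\mathbf i_0$. The first coordinate is a positive integer at most $n_J$, so it has $O(1)$ prime factors in $\mathcal P$. Hence a prescribed value of $\mathbf i_j$ leaves $O(1)$ possibilities for $p_1,\dots,p_j$ and the first $m-s$ coordinates of $\mathbf i_0$.

Given these, the last $s$ coordinates of $\mathbf i_j$ take their prescribed values with probability $O(n_j^{-s\sigma})$. So each value of $\mathbf i_j$ has probability
$$\ll n^{-(m-s)\sigma}|\mathcal P|^{-j}n_j^{-s\sigma}=n^{-(m-s-1)\sigma-\lambda_j(s+1)\sigma+o(1)}\le n^{-\lambda_jg-\delta+o(1)}.$$

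Now condition on $p_{j+1}$ and $\mathbf b_{j+1}$, which are independent of $\mathbf i_j$. By Lemma 6, the equation $z_{n_{j+1}}(\mathbf i_{j+1})=p_{j+1}z_{n_j}(\mathbf i_j)$ fails for $O(n^{\beta\omega+\lambda_jg})$ values of $\mathbf i_j$. It therefore fails with probability at most $n^{\beta\omega-\delta+o(1)}=o(1)$. Summing over the $J$ steps proves the lemma. ∎

**Proof of Theorem 1(a).** Take $s=m-1$. Then (8) reads $g<m\sigma$, and holds for every $\lambda$. Choose $\lambda>\max\{K,K/(\nu-1)\}$. By (Reg), choose a large $X$ with all integers in $[X,2X^\lambda]$ regular.

Take a successful walk with $n=X$, and let $\mathbf i=(i_1,\dots,i_m)$ be its starting point. By (9), and by (7) applied at $n_J$,
$$|z_X(\mathbf i)|\le\exp\bigl(-X^{\lambda(\nu-1)}/20\bigr)\le\exp(-X^K).$$
Put $\gamma=(\xi_1e^{z_X(\mathbf i)/i_1},\xi_2,\dots,\xi_m)$. Then $W(\gamma)\ge X^K$ and
$$\gamma_1^{i_1}=\alpha_X(\mathbf i)\,\xi_2^{-i_2}\cdots\xi_m^{-i_m}.$$
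So $\gamma$ is algebraic of degree $O(X^{1+\sigma})$, and its coordinates have height $O(X^\beta)$. Thus (5) holds, contradicting Proposition 4. ∎

## 7. Degrees and heights of dominant roots

For general $\xi$, condition (8) limits the length of the walk. We compensate by counting the conjugates of the roots that it meets.

**Lemma 8.** *Let $E\subset\mathbb C^\times$ be a finite non-empty set containing no root of unity. There are at most $|E|\log_2|E|$ pairs $(\alpha,p)$ with $p$ prime and $\alpha,\alpha^p\in E$.*

*Proof.* Write $\mathbb C=\mathbb Q\oplus\mathcal V$ as a $\mathbb Q$-vector space, and fix representatives of the orbits of $\mathbb Q_{>0}$ on $\mathcal V\setminus\{0\}$. Each $\alpha\in E$ has the form
$$\alpha=\exp\bigl(2\pi\sqrt{-1}\,(y+rv)\bigr),$$
with a unique representative $v$, a unique $r\in\mathbb Q_{>0}$, and $y\in\mathbb Q$ unique modulo $\mathbb Z$.

Give $\alpha$ the coordinate $v$ and, for each prime $p$, the coordinate $r^{-1}(y+\mathbb Z_p)$, a ball in $\mathbb Q_p$. The radii of these balls determine $r$, and the balls then determine $y$ modulo $\mathbb Z$. So the coordinates determine $\alpha$. Moreover, $\alpha$ and $\alpha^p$ differ exactly in the coordinate indexed by $p$.

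It therefore suffices to prove the following for a finite subset $E$ of any Cartesian product: there are at most $|E|\log_2|E|$ pairs $(\alpha,p)$ such that $\alpha\in E$ has a partner in $E$ differing from it exactly in coordinate $p$.

We use induction on $|E|$, the case $|E|=1$ being clear. Split $E$ into classes $E_l$ according to a non-constant coordinate $p$. The other coordinates contribute at most $\sum_l|E_l|\log_2|E_l|$. Distinct elements of $E_l$ have distinct $p$-partners, all outside $E_l$. So the number of elements of $E_l$ having a $p$-partner is at most
$$\min\{|E_l|,|E|-|E_l|\}\le|E_l|\log_2(|E|/|E_l|).$$
Here we used $\min\{x,1-x\}\le x\log_2(1/x)$ on $(0,1]$, which follows from concavity. Summing completes the induction. ∎

**Proposition 9.** *Fix $\lambda>1$ with*
$$\lambda(g-\sigma)<(m-1)\sigma.\tag{10}$$
*Let $n$ be large, with all integers in $[n,2n^\lambda]$ regular. There is a set $G_n\subset I_n$ on which $\alpha_n$ is defined, with $|I_n\setminus G_n|=o(n^{m\sigma})$, having the following property. For every real $U>0$, the set $Y(U)$ of all conjugates of the numbers $\alpha_n(\mathbf i)$ with $\mathbf i\in G_n$ and $w_n(\mathbf i)\le U$ satisfies*
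$$|Y(U)|\le U\,n^{m\sigma-\lambda B},\qquad h(Y(U))\le U\,n^{(m+1)\sigma-\lambda A}.\tag{11}$$

*Proof.* Use the walk with $s=0$, for which (8) is equivalent to (10). Call a full tuple $(\mathbf i_0,p_1,\dots,p_J)$ *good* if its walk is successful. Recursively, call $(\mathbf i_0,p_1,\dots,p_j)$ good if at least half of its extensions by one prime are good.

The proportion of tuples that are not good at most doubles at each step backwards. By Lemma 7, the set $G_n$ of good $\mathbf i_0$ omits $o(n^{m\sigma})$ points of $I_n$.

Let $Y_j$ be the set of conjugates of the numbers $\alpha_n(\mathbf i_0)^{p_1\cdots p_j}$, taken over the good tuples with $w_n(\mathbf i_0)\le U$. Thus $Y_0=Y(U)$. A good tuple extends to a successful walk, so by (9),
$$\alpha_n(\mathbf i_0)^{p_1\cdots p_j}=\alpha_{n_j}(\mathbf i_j).$$
Hence $Y_j$ consists of roots of $P_{n_j}$, none of them a root of unity. For $j<J$ and $\alpha\in Y_j$, at least half of the primes $p\in\mathcal P$ satisfy $\alpha^p\in Y_{j+1}$.

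For $x\ge0$, put $Y_j[x]=\{\alpha\in Y_j:h(\alpha)\ge x\}$. Since $h(\alpha^p)=ph(\alpha)$, Lemma 8 applied to $Y_j[x]\cup Y_{j+1}[Qx/2]$ gives
$$\tfrac12|\mathcal P|\,|Y_j[x]|\le\bigl(|Y_j[x]|+|Y_{j+1}[Qx/2]|\bigr)\log_2(2n_J).$$
So $|Y_j[x]|\le n^{-\omega\sigma+o(1)}|Y_{j+1}[Qx/2]|$, uniformly in $x$ and $U$. Taking $x=0$, and separately integrating over $x$, we get
$$|Y_j|\le n^{-\omega\sigma+o(1)}|Y_{j+1}|,\qquad h(Y_j)\le n^{-2\omega\sigma+o(1)}h(Y_{j+1}).$$

For the walks defining $Y_J$, (9) gives $w_{n_J}(\mathbf i_J)\le U$. By (6), every element of $Y_J$ has multiplicity at least $n_J^\nu/(20U)$ in $P_{n_J}$. Therefore
$$|Y_J|\le20Un_J^{1-\nu},\qquad h(Y_J)\le40Un_J^{\beta-\nu}.$$
Using $J\omega=\lambda-1$, $1-\nu=g-B$ and $\beta-\nu=g+\sigma-A$, we conclude that
$$|Y_0|\le Un^{\sigma+\lambda(g-\sigma)-\lambda B+o(1)},\qquad h(Y_0)\le Un^{2\sigma+\lambda(g-\sigma)-\lambda A+o(1)}.$$
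As (10) is strict, this proves (11). ∎

## 8. Proof of Theorem 1(b)

The hypothesis says that $g<\sigma+(m-1)\sigma/(1+\eta)$. So we can fix $\lambda>1+\eta$ satisfying (10). By the definition of $\eta$, at least one of the following holds:
$$\text{(I)}\ \ (\lambda-1)A>(m+1)\sigma,\qquad\text{(II)}\ \ (\lambda-1)B>A,\qquad\text{(III)}\ \ (\lambda-1)A>1-\tau-m\sigma.$$

Fix an integer $K'$ with $(K'-1)\sigma>K$. By (Reg), choose a large integer $X$ such that all integers in $[X,X^{\lambda K'+1}]$ are regular, and put $X'=X^{K'}$. Proposition 9 applies to every integer $n\in[X,X']$, and all estimates below are uniform in such $n$. In each case we construct a point $\gamma$ satisfying (5).

Let $Y$ be the set of non-zero roots of $P_n$ of multiplicity at least $n^\tau/20$. It is Galois-stable, contains every dominant root, and satisfies
$$|Y|\ll n^{1-\tau}=n^{A-\sigma},\qquad h(Y)\ll n^B.\tag{12}$$

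### 8.1. Cases (I) and (II)

We claim that, for some fixed $\varepsilon>0$ and each $n\in[X,X']$, there is $\mathbf i\in G_n$ such that $\xi^{\mathbf i}$ is transcendental and
$$n^{B+\sigma}d+n^AH\ll n^{-\varepsilon}U.\tag{13}$$
Here $\alpha=\alpha_n(\mathbf i)$, $d=\deg\alpha$, $H=d\,h(\alpha)$ and $U=w_n(\mathbf i)<\infty$.

For given $i_2,\dots,i_m$, at most one $i_1$ makes $\xi^{\mathbf i}$ algebraic. So the transcendence requirement excludes only $o(n^{m\sigma})$ points.

In case (I), any remaining point works. Indeed, by (11) and $A\le B$, the left side of (13) is at most $2Un^{(m+1)\sigma-(\lambda-1)A}$.

In case (II), choose $\varepsilon$ with $A+B+\varepsilon<\lambda B$. By (11) and the injectivity of $\alpha_n$, only $o(n^{m\sigma})$ points of $G_n$ have $w_n(\mathbf i)\le n^{A+B+\varepsilon}$. Any other remaining point works, since by (12) the left side of (13) is $O(n^{A+B})$. This proves the claim.

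Let $F_0\in\mathbb Z[T]$ be the minimal polynomial of $\alpha$. Its length is at most $2^de^H$. Also $F_0(\xi^{\mathbf i})\ne0$, and factoring $F_0$ over $\mathbb C$ gives
$$\log|F_0(\xi^{\mathbf i})|\le-U+O(H+n^\sigma d).$$
Apply Lemma 2(i) to $F_0(T_1^{i_1}\cdots T_m^{i_m})$. In view of (12) and (13), we obtain a non-zero $R\in\mathbb Z[T]$ with
$$\deg R\ll n^\sigma d\ll n^A,\qquad\log M(R)\ll H+n^\sigma d\ll n^B,\qquad\log|R(\xi_1)|\le-U/2.$$

The quantity $\Phi_n(R)=n^B\deg R+n^A\log M(R)$ is additive on products, and $\Phi_n(R)\ll n^{-\varepsilon}U$ by (13). Hence $R$ has a non-constant irreducible factor $R_n\in\mathbb Z[T]$ with
$$\deg R_n\ll n^A,\qquad\log M(R_n)\ll n^B,\qquad-\log|R_n(\xi_1)|\gg n^\varepsilon\Phi_n(R_n).\tag{14}$$

If $R_n$ and $R_{n+1}$ were coprime, (Q3) and the first two bounds in (14) would give
$$\min\{-\log|R_n(\xi_1)|,-\log|R_{n+1}(\xi_1)|\}\ll\min\{\Phi_n(R_n),\Phi_{n+1}(R_{n+1})\}.$$
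This contradicts the third bound. So $R_{n+1}=\pm R_n$ for $X\le n<X'$.

Consequently $R_X$ has degree and logarithmic Mahler measure $O(X^B)$, while $|R_X(\xi_1)|=|R_{X'}(\xi_1)|\le\exp(-X^{K'B})$. Lemma 2(ii) gives $\gamma$ with $S(\gamma)\ll X^B$ and $W(\gamma)\gg X^{(K'-1)B}$. As $(K'-1)B>K$, this point satisfies (5).

### 8.2. Case (III)

We first show that
$$z_n(\mathbf i)+z_n(\mathbf j)=z_n(\mathbf i+\mathbf j)\tag{15}$$
for all but $o(n^{2m\sigma})$ pairs with $\mathbf i,\mathbf j,\mathbf i+\mathbf j\in I_n$. We may assume that all three points lie in $G_n$.

Suppose (15) fails, and let $v$ be the least of the three values of $w_n$. Then
$$\zeta=\frac{\alpha_n(\mathbf i)\,\alpha_n(\mathbf j)}{\alpha_n(\mathbf i+\mathbf j)}$$
satisfies $\zeta\ne1$ and $w(\zeta)\ge v/2$. Applying (2) to the numbers $\alpha\alpha'/\alpha''$ indexed by $Y^3$ gives $v\ll n^{2+\beta}$. So $v$ lies in one of $O(\log n)$ dyadic intervals $(U/2,U]$.

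Fix such an interval, and let $N_U$ be the number of corresponding failing pairs. They give distinct triples in $Y^3$, each with an entry in $Y(U)$. The set of all triples in $Y^3$ with an entry in $Y(U)$ is Galois-stable. By (2), (11), (12) and $A\le B$,
$$\begin{aligned}
UN_U&\ll h(Y(U))\,|Y|^2+|Y(U)|\,|Y|\,\bigl(h(Y)+|Y|\bigr)\\
&\ll U\,n^{m\sigma+1-\tau-(\lambda-1)A}.
\end{aligned}$$
By (III), the last exponent is less than $2m\sigma$. Summing over the intervals proves the assertion about (15).

Let $I_n'=\mathbb Z^m\cap[0,n^\sigma/3]^m$, and fix $k\in\{1,\dots,m\}$. Apply (15) to the pairs $(\mathbf i+\mathbf e_k,\mathbf j)$ and $(\mathbf i,\mathbf j+\mathbf e_k)$. For all but $o(n^{2m\sigma})$ pairs $\mathbf i,\mathbf j\in I'_n$, we get
$$z_n(\mathbf i+\mathbf e_k)-z_n(\mathbf i)=z_n(\mathbf j+\mathbf e_k)-z_n(\mathbf j).$$
So this difference takes a single value $y_{n,k}$ at all but $o(n^{m\sigma})$ points of $I_n'$.

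By Lemma 6 with $n'=n+1$, $a=1$ and $\mathbf b=0$, the functions $z_n$ and $z_{n+1}$ agree at all but $O(n^g)=o(n^{m\sigma})$ points of $I_n$. Hence $y_{n,k}=y_{n+1,k}$ for $X\le n<X'$. Call the common value $y_k$, and put $\gamma_k=\xi_ke^{y_k}$.

Taking $n=X$ shows that $\gamma_k=\alpha_X(\mathbf i+\mathbf e_k)/\alpha_X(\mathbf i)$ for some $\mathbf i$. Therefore $[\mathbb Q(\gamma):\mathbb Q]\le X^{2m}$ and $h(\gamma_k)\le4X^\beta$.

Taking $n=X'$ and using (7) gives $|y_k|\le2\exp(-X^{K'(\nu-1)}/20)$. As $K'(\nu-1)>K$, we have $W(\gamma)\ge X^K$, so $\gamma$ satisfies (5).

In every case Proposition 4 is contradicted. This completes the proof of Theorem 1. ∎

## References

[BW] A. Baker and G. Wüstholz, *Logarithmic forms and group varieties*, J. reine angew. Math. 442 (1993).

[LP] J. H. Loxton and A. J. van der Poorten, *Multiplicative dependence in number fields*, Acta Arith. 42 (1983).

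[LR] M. Laurent and D. Roy, *Criteria of algebraic independence with multiplicities and interpolation determinants*, Trans. Amer. Math. Soc. 351 (1999).

[NR] N. A. V. Nguyen and D. Roy, *A small value estimate in dimension two involving translations by rational points*, Int. J. Number Theory 12 (2016).

[R1] D. Roy, *Small value estimates for the multiplicative group*, Acta Arith. 135 (2008); posted on arXiv in January 2013.

[R2] D. Roy, *A small value estimate for $\mathbb G_a\times\mathbb G_m$*, Mathematika 59 (2013).

[W] M. Waldschmidt, *Diophantine Approximation on Linear Algebraic Groups*, Springer, 2000.
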